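\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\rk}{\mathfrak r}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\MM}{\mathcal M}
\newcommand{\uw}{\underline w}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Sharp Rates of Bregman Proximal Point]{Sharp Rates of Bregman Proximal Point\\ for the Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
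The known fast convergence rates of the Bregman proximal point method for the obstacle problem require an initial guess above the solution. Linear convergence requires, in addition, a smooth free boundary without singular points. We investigate what happens without these hypotheses. We first show that the sublinear rates of Keith, Qin, and Reyes Rivas hold for every strictly feasible initial guess. For the Shannon and Spence entropies and a guess above the solution, we then prove that convergence is linear if and only if every singular contact point has rank at least three. Points of rank two and one lead to the sharp $H^1$-rates $\exp(-ck^{1/3})$ and $k^{-2}$. Finally, we show that the condition on the initial guess cannot be dropped from the linear theory. When the free boundary is regular, every initial guess yields either linear convergence or an error of exact order $k^{-3/2}$, and both alternatives occur for every such problem with nonempty contact set.
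\end{abstract}

\maketitle

\section{Introduction}

The obstacle problem asks for the minimizer $u^*$ of an elliptic energy among functions lying above a given function $\phi$. It is the basic example of a variational inequality with a pointwise constraint \cite{KiSt}. The Bregman proximal point method \cite{CT} removes the constraint by building it into a Legendre function. For the Dirichlet energy and the Shannon entropy, step $k$ solves
\[
 -\alpha\Delta u^k+\log(u^k-\phi)=\log(u^{k-1}-\phi).
\]
This iteration underlies the proximal Galerkin and latent variable proximal point methods \cite{KS,Dokken,KMZ}.

Keith and Surowiec \cite[Theorem 4.13]{KS} proved the rate $\mathcal O(k^{-1/2})$ in $H^1$ and anticipated faster convergence under strict complementarity \cite[Remark 4.18]{KS}. In finite dimensions, the influence of the Legendre function on such rates was studied in \cite{AIMM}. The strongest results known to us for the obstacle problem are those of Keith, Qin, and Reyes Rivas \cite{KQR}, and both assume $u^0\ge u^*$. Their Theorem 3 gives the rate $\mathcal O(k^{-1/(2-\theta)})$, where $\theta\in(0,1]$ is a growth exponent of the Bregman divergence. Their Theorem 4 gives linear convergence for the Shannon and Spence entropies if the obstacle is strictly superharmonic and the free boundary is a $C^{2,\alpha}$ hypersurface of regular points. They ask whether the ordering $u^0\ge u^*$ can be removed, which geometric conditions are needed, and when rates between these two regimes arise. Without the ordering, the available bound has remained $\mathcal O(k^{-1/2})$.

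We address these questions in three steps. First, we remove the ordering from the sublinear theory. Second, for ordered guesses, we find the necessary and sufficient condition for linear convergence, together with sharp rates when it fails. Third, we show that the linear theorem is false without the ordering, and we find what replaces it. The amount by which the latent variable lies below its limit can concentrate on the free boundary and remain there. When this happens the error has exact order $k^{-3/2}$, and otherwise convergence is linear.

We use the convergence mechanism of \cite{KQR}, and several other tools are adapted from earlier work. The estimate for the latent variable combines Kato's inequality \cite{Kato} with the $H^{-1}$ viewpoint on nonlinear diffusion \cite{Brezis}. Summing the iterates in time is a discrete Baiocchi transform. Our Hardy-type inequality uses the maximal function method of \cite{Hajlasz} and reflects the distinction between thick and thin sets in \cite{KZ}. Its proof follows the harmonic quadratic part of the solution across scales, as in \cite{ALS,ASW}.

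Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:main} states the results. Section~\ref{sec:apriori} contains the a priori estimates, Section~\ref{sec:geometry} the analysis of the contact set, and Section~\ref{sec:rates} the proofs of the rates. Section~\ref{sec:conclusion} lists what remains open. The appendix gives examples of sharpness.

\section{Algorithm and Problem Setting}\label{sec:setting}

Let $\Omega\subset\R^d$ be a bounded connected Lipschitz domain. Let $A\in C^{1,\gamma}(\overline\Omega)$, $0<\gamma<1$, be a symmetric uniformly elliptic matrix field. Put
\[
 L=-\nabla\cdot(A\nabla\,\cdot\,),\qquad a(u,v)=\int_\Omega A\nabla u\cdot\nabla v,\qquad \|v\|_a^2=a(v,v).
\]
The inverse $G\colon H^{-1}(\Omega)\to H_0^1(\Omega)$ of $L$ preserves order. For $P>\max\{1,d/2\}$ it maps $L^P$ boundedly to bounded continuous functions on $\Omega$. Balls are denoted by $\BB_\rho(y)$, and $\BB_\rho=\BB_\rho(0)$. Constants $c,C>0$ never depend on the iteration index. They may depend on the problem, the step size, and the initial guess, unless we say otherwise.

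\subsection{Obstacle problems}
As in \cite{KQR}, we take zero load and boundary data, which can be arranged by a translation. The obstacle $\phi\in H^1(\Omega)\cap L^\infty(\Omega)$ satisfies $\phi<-\delta_0<0$ on $\partial\Omega$ and $q\coloneqq L\phi\in L^\infty(\Omega)$. The solution $u^*$ minimizes $E(u)=\frac12a(u,u)$ over $K=\{u\in H_0^1(\Omega)\mid u\ge\phi\}$. We write
\[
 w^*=u^*-\phi,\qquad \Omega_0=\{w^*=0\},\qquad \Omega_+=\{w^*>0\},\qquad \Gamma=\partial\Omega_0\cap\Omega .
\]
It is classical \cite{KiSt} that $w^*\in W^{2,P}_{\rm loc}$ for all $P<\infty$ and $\lambda^*\coloneqq Lu^*=q\one_{\Omega_0}\ge0$. In particular, $u^*$ is bounded and nonnegative.

\subsection{Legendre functions and Bregman divergence}
Let $r$ be a Legendre function with domain $[0,\infty)$, twice continuously differentiable on $(0,\infty)$. Assume that $r''>0$, $r'(0^+)=-\infty$, and $\lim_{s\to\infty}r(s)/s\ge0$. Its divergence is $D_r(s,t)=r(s)-r(t)-r'(t)(s-t)$. We say that $r$ has \emph{growth exponent} $\theta\in(0,1]$ if, for every $M>0$,
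\begin{equation}\label{eq:growth}
 D_r(s,t)\le C_M(t-s)^\theta\qquad\text{for }0\le s\le t\le M,\ t>0 .
\end{equation}
The four models of \cite{KQR} are the Shannon entropy, $r'(s)=\log s$, and the Spence entropy, $r'(s)=\log(e^s-1)$, both with $\theta=1$, and the Tsallis and Kaniadakis entropies, with $\theta<1$. The latter two have $r''(s)=s^{\theta-2}$ and $r''(s)=\frac12(s^{\theta-2}+s^{-\theta})$, respectively.

The Shannon and Spence entropies satisfy $r''(s)\ge1/s$ for all $s>0$, and $r''(s)\le C/s$ for $s\le M$. Integration gives, for $0\le s\le t\le M$ with $t>0$,
\begin{equation}\label{eq:log}
 \log\frac ts\le r'(t)-r'(s)\le C\log\frac ts,\qquad D_r(s,t)\le C\frac{(t-s)^2}{t}.
\end{equation}
The first inequality does not need $t\le M$.

\subsection{Bregman proximal point iteration}
Fix $\alpha>0$ and an initial guess in $K^\circ=\{u\in K\cap L^\infty\mid\essinf(u-\phi)>0\}$. The iterates are
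\[
 u^k=\argmin_{u\in K}\Big\{\alpha E(u)+\int_\Omega D_r(u-\phi,u^{k-1}-\phi)\Big\}.
\]
We use the notation
\begin{gather*}
 w^k=u^k-\phi,\qquad e^k=u^k-u^*,\qquad p^k=(e^k)_+,\qquad n^k=(-e^k)_+,\\
 \psi^k=r'(w^k),\qquad \psi^*=r'(w^*),\qquad B_k=\int_\Omega D_r(w^*,w^k),
\end{gather*}
where $\psi^*=-\infty$ on $\Omega_0$. The energy gap is
\begin{equation}\label{eq:gap}
 \EE_k=E(u^k)-E(u^*)=\tfrac12\|e^k\|_a^2+\int_{\Omega_0}q\,p^k .
\end{equation}
Following \cite{KQR}, we call $s\ge1$ an \emph{admissible order of minimality} if $B_k^s\le C\EE_k$ for all $k$. We say that convergence is \emph{linear} if $\|e^k\|_{H^1}\le C\omega^k$ for some $\omega\in(0,1)$.

We take the following facts from \cite[Theorems 1 and 2, Lemmas 3, 4 and 6, Corollary 2]{KQR}. None of them assumes $u^0\ge u^*$. The iterates exist, belong to $K^\circ$, and satisfy
\begin{equation}\label{eq:step}
 \alpha(Lw^k+q)=\alpha(Le^k+\lambda^*)=\psi^{k-1}-\psi^k .
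\end{equation}
There is an $M$ with $w^*,w^k\le M$ for all $k$. The sequence $\EE_k$ is nonincreasing, and
\begin{equation}\label{eq:descent}
 \alpha\EE_k\le B_{k-1}-B_k .
\end{equation}
In particular, $e^k\to0$ in $H^1$. If the order $s=1$ is admissible, convergence is linear. If an order $s>1$ is admissible, then
\begin{equation}\label{eq:mechanism}
 B_k=\mathcal O(k^{-1/(s-1)}),\qquad \|e^k\|_{H^1}=\mathcal O(k^{-s/(2(s-1))}).
\end{equation}

\subsection{Singular contact points}
Our results on fast convergence use the following hypothesis.

\begin{assumption}\label{ass}
The function $r$ is the Shannon or Spence entropy, $\phi\in C(\overline\Omega)$, and $q\in C^{0,\gamma}(\overline\Omega)$.
\end{assumption}

Since $w^*\ge-\phi$, the set $\Omega_0$ is then compact, and $w^*$ has a positive lower bound outside any neighborhood of it.

\begin{definition}
A point $y\in\Omega_0$ is \emph{singular} if there is a symmetric matrix $H_y\ge0$ such that
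\[
 w^*(y+x)=\tfrac12H_yx\cdot x+o(|x|^2),\qquad A(y):H_y=q(y).
\]
The \emph{rank} of $y$ is the rank of $H_y$. We denote by $\rk$ the least rank of a singular point, with $\rk=\infty$ if there is none.
\end{definition}

The strong maximum principle shows that $q\ge0$ on $\Omega_0$. Harnack's inequality \cite[Theorems 8.17 and 8.18]{GT} gives
\begin{equation}\label{eq:harnack}
 \sup_{\BB_\rho(y)}w^*\le C\rho^2\|q\|_{L^\infty(\BB_{4\rho}(y))}\qquad\text{for }y\in\Omega_0\text{ and small }\rho .
\end{equation}
Hence the points of rank zero are the contact points where $q$ vanishes. Thus $\rk\ge1$ is the strict complementarity condition $\min_{\Omega_0}q>0$. Points of rank $j\ge1$ form the stratum of dimension $d-j$ of the classical singular set \cite{Caf,FGS}. The geometric hypotheses of \cite[Theorem 4]{KQR} imply $\rk=\infty$.

\section{Main Results}\label{sec:main}

\subsection{Sublinear rates for every initial guess}

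\begin{theorem}[No initialization hypothesis]\label{thm:sub}
Let $r$ have growth exponent $\theta$. For every $u^0\in K^\circ$, the order $2/\theta$ is admissible. Hence
\[
 B_k=\mathcal O(k^{-\theta/(2-\theta)}),\qquad \|e^k\|_{H^1}=\mathcal O(k^{-1/(2-\theta)}).
\]
\end{theorem}

\subsection{The geometric condition for linear convergence}

\begin{theorem}[Ordered initial guesses]\label{thm:ordered}
Let Assumption~\ref{ass} hold, and let $u^0\in K^\circ$ satisfy $u^0\ge u^*$. Then convergence is linear if and only if $\rk\ge3$. More precisely:
\begin{enumerate}
\item[(a)] If $\rk\ge3$, the order $1$ is admissible.
\item[(b)] If $\rk=2$, then $\|e^k\|_{H^1}\le C\exp(-ck^{1/3})$.
\item[(c)] If $\rk=1$, the order $4/3$ is admissible, and $\|e^k\|_{H^1}=\mathcal O(k^{-2})$.
\item[(d)] If $\rk\le2$, then $\|e^k\|_{H^1}^{1/k}\to1$.
\end{enumerate}
\end{theorem}

For $d\le2$, linear convergence is therefore equivalent to the absence of singular points. For $d\ge3$ singular points are allowed; an example is $A=I$ and $\phi=-|x|^2/2$ on $\BB_1$.

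\subsection{A dichotomy for arbitrary initial guesses}
Define the \emph{latent deficit} and its weighted mass by
\[
 \zeta^k=(\psi^*-\psi^k)_+,\qquad m_k=\int_\Omega h\,\zeta^k=\int_{\Omega_0}G\zeta^k,\qquad h=G\one_{\Omega_0}.
\]
The function $\zeta^k$ is bounded and vanishes on $\Omega_0$. By Lemma~\ref{lem:kato} below, $m_k$ decreases to a limit $m_\infty=m_\infty(u^0)\ge0$. This limit is zero if $u^0\ge u^*$.

\begin{theorem}[Dichotomy]\label{thm:dich}
Let Assumption~\ref{ass} hold, with $\rk=\infty$ and $\Omega_0\ne\emptyset$. For every $u^0\in K^\circ$, the order $3/2$ is admissible, and the following hold.
\begin{enumerate}
\item[(a)] If $m_\infty=0$, convergence is linear.
\item[(b)] If $m_\infty>0$, then $ck^{-3/2}\le\|e^k\|_{H^1}\le Ck^{-3/2}$ for all large $k$.
\item[(c)] Any other guess $\tilde u^0\in K^\circ$ satisfies
$m_\infty(\tilde u^0)\le m_\infty(u^0)+\int_\Omega h\,(\psi^0-\tilde\psi^0)_+$.
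\item[(d)] Let $U$ be open with $\Omega_0\subset U\Subset\Omega$. There is a constant $C_U$, independent of $u^0$ and $\delta$, such that if $w^0\ge\delta$ on $U$ with $0<\delta\le1$, then
\[
 m_\infty\ge-\int_\Omega h\,(\psi^0-\one_{\Omega_0}\log\delta)-C_U .
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Slow initial guesses]\label{rem:slow}
Fix $\bar u\in K^\circ$ and $\eta\in C_c^\infty(\Omega;[0,1])$ with $\eta=1$ on $U$. Put
\begin{equation}\label{eq:slow}
 u^0=\eta(\phi+\delta)+(1-\eta)\bar u .
\end{equation}
Then $\psi^0$ is bounded above uniformly in $\delta\le1$, and $|\psi^0-\log\delta|\le1$ on $U$. Part (d) gives $m_\infty\ge c\log(1/\delta)-C$. So merely starting close to the obstacle destroys linear convergence. By part (c), the set of slow guesses is open in the $L^1$-distance between latent variables, and lowering a slow guess keeps it slow.
\end{remark}

Some condition on the initial guess is needed whatever the geometry.

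\begin{theorem}\label{thm:global}
Under Assumption~\ref{ass}, convergence is linear for every $u^0\in K^\circ$ if and only if $\Omega_0=\emptyset$.
\end{theorem}

\subsection{Sharpness}
The sharpness result in \cite{KQR} concerns a worst case over a family of problems. The next statement uses single problems.

\begin{proposition}\label{prop:sharp}
Let $\Omega=\BB_1$ and $A=I$. The following bounds hold for all large $k$. In \textup{(a)--(c)}, the guess $u^0\in K^\circ$ is arbitrary subject to $u^0\ge u^*$. In \textup{(b)--(d)}, $r$ is the Shannon or Spence entropy and $\phi=-|x|^2/2$, so that $\rk=d$.
\begin{enumerate}
\item[(a)] If $\phi=-(|x|^2-\frac14)_+^3$, then $\|e^k\|_{H^1}\ge ck^{-1/(2-\theta)}$ for each of the four model entropies.
\item[(b)] If $d=1$, then $\|e^k\|_{H^1}\ge ck^{-2}$.
\item[(c)] If $d=2$, then $\|e^k\|_{H^1}\ge c\exp(-Ck^{1/3})$.
\item[(d)] If $d=2$, some $u^0\in K^\circ$ gives $\|e^k\|_{H^1}\ge c_\varepsilon k^{-1-\varepsilon}$ for every $\varepsilon>0$.
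\end{enumerate}
\end{proposition}

Thus $\rk\ge1$ alone improves the exponent from $1$ to $2$ for ordered guesses, but does not improve it for arbitrary ones.

\section{Proofs of a priori estimates}\label{sec:apriori}

\begin{lemma}[Comparison]\label{lem:comp}
Let $U\subset\Omega$ be open. Let $\uw\in H^1(U)$ be bounded, with $L\uw\in L^\infty(U)$ and $(\uw-w^k)_+\in H_0^1(U)$. If
\[
 r'(\uw)+\alpha(L\uw+q)\le\psi^{k-1}\qquad\text{a.e. on }\{\uw>w^k\},
\]
then $\uw\le w^k$ in $U$.
\end{lemma}

\begin{proof}
By \eqref{eq:step}, $L(\uw-w^k)\le0$ on $\{\uw>w^k\}$. Test with $(\uw-w^k)_+$.
\end{proof}

\begin{lemma}[Dissipation of the deficit]\label{lem:kato}
For $k\ge1$,
\begin{equation}\label{eq:kato}
 \zeta^k+\alpha Ln^k\le\zeta^{k-1}\qquad\text{in }H^{-1}(\Omega).
\end{equation}
Hence $0\le G\zeta^k\le G\zeta^{k-1}$, and $u^0\ge u^*$ implies $u^k\ge u^*$. Moreover, any two iterations satisfy
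\begin{equation}\label{eq:contract}
 G(\psi^k-\tilde\psi^k)_+\le G(\psi^0-\tilde\psi^0)_+ .
\end{equation}
In particular, $u^0\le\tilde u^0$ implies $u^k\le\tilde u^k$.
\end{lemma}

\begin{proof}
If $z\in H_0^1(\Omega)$ and $Lz\in L^\infty$, Kato's inequality states that $Lz_+\le\one_{\{z>0\}}Lz$. It follows by testing with $v\min\{z_+/\varepsilon,1\}$, where $0\le v\in C_c^\infty(\Omega)$, and letting $\varepsilon\to0$.

Take $z=-e^k$. On $\{z>0\}$ we have $w^*>0$ and $\lambda^*=0$, so
\[
 \alpha Lz=(\psi^*-\psi^{k-1})-(\psi^*-\psi^k)\le\zeta^{k-1}-\zeta^k .
\]
Elsewhere, $\zeta^k=0\le\zeta^{k-1}$. This proves \eqref{eq:kato}. The same argument with $z=u^k-\tilde u^k$ gives
$(\psi^k-\tilde\psi^k)_++\alpha Lz_+\le(\psi^{k-1}-\tilde\psi^{k-1})_+$.
Applying $G$ yields the other assertions.
\end{proof}

Put $\xi^k=\psi^k+\alpha k\lambda^*$. Summing \eqref{eq:step} gives
\begin{equation}\label{eq:sum}
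 \alpha\sum_{i=k+1}^{j}e^i=G(\xi^k-\xi^j),\qquad j>k\ge0 .
\end{equation}
The left side is nonnegative on $\Omega_0$. This sign is the source of the dichotomy.

\begin{lemma}[Lower bounds for the latent variable]\label{lem:latent}
Under Assumption~\ref{ass}, we have $\zeta^k\le C(1+k)$. Suppose also that $\rk\ge1$, $\emptyset\ne\Omega_0\subset U\Subset\Omega$ with $U$ open, and $w^0\ge\delta$ on $U$ with $0<\delta\le1$. Then
\[
 \xi^k\ge\log\delta-C_U\qquad\text{on }\Omega_0,
\]
where $C_U$ is independent of $k$, $\delta$, and $u^0$.
\end{lemma}

\begin{proof}
For the first claim, apply Lemma~\ref{lem:comp} inductively to the constants defined by $r'(\uw^k)=\essinf\psi^0-\alpha k\|q\|_{L^\infty}$.

For the second, put $c_0=\min_{\Omega_0}q>0$ and $\tilde q=\max\{q,c_0\}$. Extension and mollification give smooth functions $q_j\ge c_0$ with
\[
 |q_j-\tilde q|\le C_1j^{-2},\qquad \|q_j\|_{C^2}\le Cj^{4/\gamma}.
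\]
Choose $\eta\in C_c^\infty(U;[0,1])$ equal to $1$ on $\Omega_0$. Let $g(s)=s$ for the Shannon entropy and $g(s)=\log(1+s)$ for the Spence entropy, so that $r'(g(s))=\log s$. For $b\ge0$, define
\[
 \Sigma_k=\alpha\sum_{j=1}^k(q_j+bj^{-2}),\qquad \uw^k=g(\delta\eta e^{-\Sigma_k}).
\]
Then $\uw^0\le w^0$. The first two derivatives of $\Sigma_k$ grow polynomially in $k$, while $e^{-\Sigma_k}\le e^{-\alpha c_0k}$. Hence $|L\uw^k|\le C_2k^{-2}$, with $C_2$ independent of $b$ and $\delta$. Take $b=C_1+C_2$. On $\{\eta>0\}$,
\[
 r'(\uw^k)-r'(\uw^{k-1})+\alpha(L\uw^k+q)\le\alpha\big(q-q_k+(C_2-b)k^{-2}\big)\le0 .
\]
By Lemma~\ref{lem:comp} and induction, $\uw^k\le w^k$. On $\Omega_0$ this gives $\psi^k\ge\log\delta-\Sigma_k$, and there $\Sigma_k\le\alpha kq+2\alpha(C_1+b)$.
\end{proof}

\section{Geometry of the contact set}\label{sec:geometry}

Throughout this section, Assumption~\ref{ass} holds and $\rk\ge1$. We abbreviate $w=w^*$. For $v\in H_0^1(\Omega)$ with $0\le v\le M$, put
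\[
 \HH(v)=\int_{\{v>0\}}\frac{v^2}{w+v},\qquad \QQ(v)=\|\nabla v\|_{L^2}^2+\int_{\Omega_0}v .
\]
Our main goal is the following estimate.

\begin{proposition}[Hardy-type inequality]\label{prop:hardy}
With $C$ independent of $v$ and $\tau\in(0,\frac12]$,
\[
 \HH(v)\le C\begin{cases}
 \QQ(v),&\rk\ge3,\\
 \QQ(v)\log^2(1/\tau)+\tau^2,&\rk=2,\\
 \QQ(v)+\QQ(v)^{3/4},&\rk=1.
 \end{cases}
\]
\end{proposition}

If $\Omega_0=\emptyset$, this is Poincar\'e's inequality. We therefore assume $\Omega_0\neq\emptyset$ in this section.

\subsection{Rescalings}
By \eqref{eq:harnack} and the interior Schauder estimates in $\Omega_+$, the function $w$ is $C^{1,1}$ near $\Omega_0$. Since $w\ge0$, the function $\sqrt w$ is Lipschitz there. For $y$ near $\Omega_0$, define
\[
 v_y(x)=\frac{w(y+A(y)^{1/2}x)}{q(y)},\qquad \chi_y=\one_{\{v_y=0\}},\qquad \vartheta(y,\rho)=\fint_{\BB_\rho}\chi_y .
\]
Let $N(y,\rho)$ be the symmetric matrix of trace one that has the same trace-free part as $\fint_{\BB_\rho}D^2v_y$. It is uniformly bounded. For fixed $\rho$, both $\vartheta$ and $N$ are continuous in $y$. Freezing coefficients gives, for small $\rho\ge\sqrt{w(y)}$,
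\begin{equation}\label{eq:frozen}
 \Delta v_y=1-\chi_y+\mathcal O(\rho^\gamma)\qquad\text{a.e. in }\BB_\rho .
\end{equation}
Call $(y,\rho)$ a \emph{$J$-pair} if $\rho>0$ and $J\sqrt{w(y)}\le\rho\le1/J$. The center $y$ need not be a contact point.

Let $(y_j,\rho_j)$ be a $j$-pair for each $j$ in an unbounded sequence. Along a subsequence, $\rho_j^{-2}v_{y_j}(\rho_j\,\cdot)$ converges in $C^1_{\rm loc}$ to some $v\ge0$ with $v(0)=0$ and $D^2v\in L^\infty(\R^d)$. If $\chi$ is a weak-$*$ limit of $\chi_{y_j}(\rho_j\,\cdot)$, then $\Delta v=1-\chi$. Now $\chi=0$ on $\{v>0\}$, and $\Delta v=0$ a.e.\ on $\{v=0\}$. Therefore
\begin{equation}\label{eq:limit}
 \Delta v=\one_{\{v>0\}},\qquad \vartheta(y_j,\tau\rho_j)\to\fint_{\BB_\tau}\one_{\{v=0\}}\quad\text{for every }\tau>0 .
\end{equation}
We use Caffarelli's theorem \cite{Caf} that such a global solution $v$ is convex, and that $\{v=0\}$ has density $0$, $\frac12$, or $1$ at each of its points. Part (i) of the next lemma is a form of Caffarelli's alternative in measure; compare \cite{BT}.

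\begin{lemma}\label{lem:compact}
\textup{(i)} Let $0<\delta<\frac12$. For all large $J$, if $(y,\rho)$ and $(y,\rho')$ are $J$-pairs with $\rho'\le\rho$ and $\vartheta(y,\rho)\ge\delta$, then $\vartheta(y,\rho')\ge\delta J^{-d}$.

\textup{(ii)} For every $\varepsilon>0$ there is $\delta\in(0,\frac12)$ such that, for all large $J$, every $J$-pair with $\vartheta(y,\rho)\le\delta$ satisfies
\[
 \big|v_y(x)-\tfrac12N(y,\rho)x\cdot x\big|\le\varepsilon\rho^2\qquad\text{for }|x|\le\rho .
\]
\end{lemma}

\begin{proof}
(i) We claim that, for large $J$, every $J$-pair with $\vartheta(y,\rho)\ge\delta$ admits $\tau\in[1/J,1/2]$ with $\vartheta(y,\tau\rho)\ge\delta$. Otherwise, take a limit $v$ of counterexamples. Its zero set is convex, contains $0$, and has positive measure. Its density at $0$ is therefore positive, and hence at least $\frac12$. This contradicts \eqref{eq:limit} for a small fixed $\tau$.

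Iterate the claim until the radius first falls below $\rho'$. The resulting radius lies in $[\rho'/J,\rho']$ and has density at least $\delta$. This proves (i).

(ii) Take a limit $v$ of counterexamples with $\delta=1/j$ and $J=j$. The convex set $\{v=0\}$ contains $0$ and meets $\BB_1$ in a null set, so it is null. Hence $\Delta v=1$ in $\R^d$. By Liouville's theorem and $v(0)=|\nabla v(0)|=0$, the function $v$ is a quadratic form. Since $N(y_j,\rho_j)\to D^2v$, we reach a contradiction.
\end{proof}

The next lemma shows that the approximating polynomial barely moves while the contact set stays thin. It plays the role of Monneau's formula \cite{Monneau} at centers that need not be singular. For a related estimate obtained by other means, see \cite{ESV}.

\begin{lemma}\label{lem:drift}
Let $\varepsilon\le1/(4d)$, and take $\delta,J$ from Lemma~\ref{lem:compact}\textup{(ii)}. Suppose that $(y,\rho)$ is a $J$-pair with $\vartheta(y,\rho)\le\delta$ for all $\rho\in[\rho_1,\rho_2]$. Then the total variation of $N=N(y,\cdot)$ on $[\rho_1,\rho_2]$ is at most $C$. Moreover, every symmetric $Q\ge0$ of trace one satisfies
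\[
 |N(\rho_1)-Q|^2\le|N(\rho_2)-Q|^2+C(\varepsilon+\rho_2^\gamma).
\]
Here $C$ depends only on the obstacle problem.
\end{lemma}

\begin{proof}
Write $\hat x=x/|x|$. For smooth $v$ and a trace-free symmetric matrix $T$, integration by parts gives
\begin{align*}
 \rho\,\partial_\rho\fint_{\BB_\rho}T:D^2v
 &=\frac12\fint_{\BB_\rho}(\rho^2-|x|^2)\,T:D^2\Delta v\\
 &=\fint_{\BB_\rho}Tx\cdot\nabla\Delta v
 =d\fint_{\partial\BB_\rho}(T\hat x\cdot\hat x)\,\Delta v .
\end{align*}
By mollification, the first and last expressions agree for $v\in C^{1,1}$ and a.e.\ $\rho$. With \eqref{eq:frozen}, we obtain
\begin{equation}\label{eq:ode}
 \rho N'=-d\fint_{\partial\BB_\rho}\chi_y\,(\hat x\otimes\hat x-I/d)+\mathcal O(\rho^\gamma).
\end{equation}
Put $\sigma(\rho)=\fint_{\partial\BB_\rho}\chi_y$. At points of $\partial\BB_\rho$ where $v_y=0$, Lemma~\ref{lem:compact}(ii) gives $|N\hat x\cdot\hat x|\le2\varepsilon$. Since $N-Q$ is trace-free,
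\begin{equation}\label{eq:lyap}
 \frac\rho2\,\partial_\rho|N-Q|^2\ge d\fint_{\partial\BB_\rho}\chi_y\,Q\hat x\cdot\hat x-2d\varepsilon\sigma-C\rho^\gamma .
\end{equation}
For $Q=I/d$, the right side is at least $\sigma/2-C\rho^\gamma$. As $N$ is bounded, we conclude that
\[
 \int_{\rho_1}^{\rho_2}\sigma(\rho)\,\frac{d\rho}\rho\le C .
\]
By \eqref{eq:ode}, this bounds the total variation. For general $Q$, drop the nonnegative integral in \eqref{eq:lyap}, divide by $\rho$, and integrate.
\end{proof}

These lemmas recover a classical characterization: a point $x_0\in\Omega_0$ is singular if and only if $\liminf_{\rho\to0}\vartheta(x_0,\rho)=0$. Indeed, if the lower limit vanishes, Lemma~\ref{lem:compact}(i) forces $\vartheta(x_0,\rho)\to0$. Then $N(x_0,\rho)$ converges by Lemma~\ref{lem:drift}, and Lemma~\ref{lem:compact}(ii) gives the required expansion. Conversely, at a singular point, \eqref{eq:limit} gives $\vartheta(x_0,\rho)\to0$, and
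\begin{equation}\label{eq:Q}
 N(x_0,\rho)\to Q\coloneqq A(x_0)^{1/2}H_{x_0}A(x_0)^{1/2}/q(x_0).
\end{equation}

\begin{lemma}[Local alternative]\label{lem:alt}
For each $x_0\in\Omega_0$ there are $\rho_0,C_0>0$ with the following property. If $y\in\BB_{\rho_0}(x_0)$, $0<\ell\le\rho_0$, and $\sqrt{w(y)}\le\ell$, then at least one of the following holds:
\begin{enumerate}
\item[(A)] $|\Omega_0\cap\BB_{C_0\ell}(y)|\ge\ell^d/C_0$.
\item[(B)] The point $x_0$ is singular, and $|z-y|\le C_0(\ell+\sqrt{w(z)})$ for every $z\in\BB_{\rho_0}(x_0)$ with $z-y\in\ran H_{x_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $x_0$ is not singular. Choose $\delta\in(0,\frac12)$ below $\liminf_{\rho\to0}\vartheta(x_0,\rho)$, and take $J$ from Lemma~\ref{lem:compact}(i). Fix $\rho_2\le1/J$ with $\vartheta(x_0,\rho_2)>\delta$. For small $\rho_0\le\rho_2/J$, we also have $\vartheta(y,\rho_2)>\delta$. Hence $\vartheta(y,J\ell)\ge\delta J^{-d}$, which gives (A).

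Suppose $x_0$ is singular, and let $Q$ be as in \eqref{eq:Q}. Fix a small $\varepsilon$, and take $\delta,J$ satisfying both parts of Lemma~\ref{lem:compact}. Choose $\rho_2\le1/J$ with $\rho_2^\gamma\le\varepsilon$ and $|N(x_0,\rho_2)-Q|^2<\varepsilon$. For small $\rho_0\le\rho_2/J$, the last inequality persists with $y$ in place of $x_0$.

If $\vartheta(y,\rho)\ge\delta$ for some $\rho\in[J\ell,\rho_2]$, then (A) follows as before. Otherwise, Lemma~\ref{lem:drift} gives $|N(y,\rho)-Q|\le C\sqrt\varepsilon$ on this whole interval. By Lemma~\ref{lem:compact}(ii),
\[
 v_y(x)\ge\tfrac12Qx\cdot x-C\sqrt\varepsilon\,|x|^2\qquad\text{for }J\ell\le|x|\le\rho_2 .
\]
Decrease $\rho_0$ and return to the original variables. For $z\in\BB_{\rho_0}(x_0)$ with $|z-y|\ge CJ\ell$, we get
\[
 w(z)\ge\tfrac12H_{x_0}(z-y)\cdot(z-y)-C\sqrt\varepsilon\,|z-y|^2 ,
\]
with $C$ independent of $\varepsilon$. If $\varepsilon$ was chosen small enough, the right side is at least $c|z-y|^2$ whenever $z-y\in\ran H_{x_0}$. This gives (B).
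\end{proof}

\subsection{Proof of Proposition~\ref{prop:hardy}}
\begin{proof}
Extend $v$ by zero, fix a Borel representative, and put $\ell=\sqrt{w+v}$. The integrand of $\HH(v)$ is $v^2/\ell^2$, which is at most $v$. Cover $\Omega_0$ by finitely many balls from Lemma~\ref{lem:alt}. Any region where $\ell\ge c$ contributes at most $C\|\nabla v\|_{L^2}^2$. It thus suffices to treat the points $y$ of one ball $\BB_{\rho_0}(x_0)$ with $0<\ell(y)\le\rho_0$. We apply Lemma~\ref{lem:alt} with $\ell=\ell(y)$.

\medskip\noindent\textit{Step 1: Points satisfying \textup{(A)}.}
Let $\MM$ be the Hardy--Littlewood maximal operator. For a.e.\ $y$ and all $\rho>0$, we have the standard estimate
\[
 \fint_{\BB_\rho(y)}|v(y)-v(z)|\,dz\le C\rho\,\MM|\nabla v|(y).
\]
Average the inequality $\sqrt{v(y)}\le|v(y)-v(z)|^{1/2}+\sqrt{v(z)}$ over $z\in\Omega_0\cap\BB_{C_0\ell}(y)$ and square. By (A),
\[
 v\le C\ell\,\MM|\nabla v|+C\big(\MM(\one_{\Omega_0}\sqrt v)\big)^2\qquad\text{at }y .
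\]
If the first term is the larger one, divide by $\ell$ and square. Otherwise use $v^2/\ell^2\le v$. In both cases,
\[
 v^2/\ell^2\le C(\MM|\nabla v|)^2+C\big(\MM(\one_{\Omega_0}\sqrt v)\big)^2 .
\]
Since $\MM$ is bounded on $L^2$, these points contribute at most $C\QQ(v)$.

\medskip\noindent\textit{Step 2: The remaining points.}
Let $X$ be the set of remaining points, all of which satisfy (B). If $X\neq\emptyset$, choose a subspace $V\subset\ran H_{x_0}$ of dimension $\min\{\rk,3\}$. Let $\Pi$ be a translate of $V$ that meets $X$. For $y,z\in X\cap\Pi$, we have $|z-y|\le C_0(\ell(y)+\ell(z))$. Let $y_\Pi$ be a limit point of a minimizing sequence for $\ell$ on $X\cap\Pi$. Then $|z-y_\Pi|\le2C_0\ell(z)$, so
\[
 \int_{X\cap\Pi}\frac{v^2}{\ell^2}\le\int_\Pi\min\Big\{v,\ \frac{4C_0^2v^2}{|z-y_\Pi|^2}\Big\}\,dz .
\]
For a.e.\ $\Pi$, the restriction of $v$ belongs to $H^1(\Pi)$. Put $I_\Pi=\int_\Pi|\nabla v|^2$.

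If $\dim V=3$, Hardy's inequality bounds the right side by $CI_\Pi$. If $\dim V=2$, use the logarithmic Hardy inequality
\[
 \int_\Pi\frac{v^2\,dz}{|z-y_\Pi|^2\log^2(R/|z-y_\Pi|)}\le4I_\Pi,\qquad R=2+2\operatorname{diam}\Omega .
\]
Splitting at $|z-y_\Pi|=\tau$ gives the bound $C(I_\Pi\log^2(1/\tau)+\tau^2)$. If $\dim V=1$, the right side is at most $C(\sup_\Pi v)^{3/2}\le CI_\Pi^{3/4}$.

These bounds do not involve $y_\Pi$. Integrate them over the bounded family of slices, using H\"older's inequality in the last case.
\end{proof}

\subsection{The set of near contact}

\begin{lemma}\label{lem:measure}
There is $\nu>0$ such that $|\{0<w<s^2\}|\le Cs^\nu$ for all $s>0$. In particular, $\psi^*\in L^P(\Omega_+)$ for all $P<\infty$.
\end{lemma}

\begin{proof}
This is the usual porosity argument. Let $f(s)=|\{0<w<s^2\}|$. For $y\in\Omega_+$ near $\Omega_0$ and small $\rho$, the maximum principle for $w-c|x-y|^2$ in $\Omega_+\cap\BB_\rho(y)$ gives $\max_{\partial\BB_\rho(y)}w\ge c\rho^2$. If $s$ is small and $0<w(y)<s^2$, some point within distance $Cs$ of $y$ therefore has $\sqrt w\ge2s$. Since $\sqrt w$ is Lipschitz, there is a fixed $R>1$ such that
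\[
 |\BB_{Rs}(y)\cap\{s^2\le w<R^2s^2\}|\ge cs^d .
\]
Integration in $y$ yields $f(s)\le C(f(Rs)-f(s))$. Thus $f(s)\le\frac{C}{C+1}f(Rs)$, and we iterate.
\end{proof}

\section{Proof of convergence rates}\label{sec:rates}

Write $B_k=B_k^++B_k^-$, where the two terms are the integrals over $\{e^k>0\}$ and $\{e^k<0\}$. On the second set,
\begin{equation}\label{eq:sym}
 D_r(w^*,w^k)\le D_r(w^*,w^k)+D_r(w^k,w^*)=\zeta^kn^k .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sub}}
\begin{proof}
By \eqref{eq:growth} and the inequalities of H\"older and Poincar\'e, $B_k^+\le C\|e^k\|_a^\theta$. Put $Y^k=G\zeta^k$. Lemma~\ref{lem:kato} gives $Y^k\le Y^0$, so
\[
 \|Y^k\|_a^2=\int_\Omega\zeta^kY^k\le\int_\Omega\zeta^kY^0=a(Y^k,Y^0).
\]
Hence $\|Y^k\|_a\le\|Y^0\|_a$. By \eqref{eq:sym},
\[
 B_k^-\le a(Y^k,n^k)\le\|Y^0\|_a\|e^k\|_a .
\]
Since $\|e^k\|_a$ is bounded and $\theta\le1$, we obtain $B_k\le C\|e^k\|_a^\theta\le C\EE_k^{\theta/2}$. The rates follow from \eqref{eq:mechanism}.
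\end{proof}

\subsection{Proof of Theorem~\ref{thm:ordered}}
\begin{proof}[Proof of \textup{(a)--(c)}]
By Lemma~\ref{lem:kato}, $e^k\ge0$. From \eqref{eq:log} and \eqref{eq:gap},
\[
 B_k\le C\HH(e^k),\qquad \QQ(e^k)\le C\EE_k .
\]
As $\EE_k$ is bounded, (a) and (c) follow from Proposition~\ref{prop:hardy} and \eqref{eq:mechanism}.

For (b), fix $k\geq1$ and take $\tau=\exp(-k^{1/3})$. Proposition~\ref{prop:hardy} and \eqref{eq:descent} give
\[
 B_j-C\tau^2\le Ck^{2/3}(B_{j-1}-B_j),\qquad 1\le j\le k .
\]
Iterating, we get $B_k\le C\tau^2+(1+ck^{-2/3})^{-k}B_0\le C\exp(-ck^{1/3})$. Finally, $\alpha\EE_{k+1}\le B_k$.
\end{proof}

\begin{proof}[Proof of \textup{(d)}]
We build a subsolution that shrinks to the singular point at an arbitrarily slow geometric rate.

\medskip\noindent\textit{Step 1: The barrier.}
After an affine change of variables, the origin is a singular point of rank at most two and $A(0)=I$. We may write $x=(x',x'')$ with $x'\in\R^{\min\{d,2\}}$, in such a way that $P(x)=\frac12H_0x\cdot x$ satisfies
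\[
 P(x)\le C_0|x'|^2,\qquad C_0\ge1,\qquad \Delta P=q(0).
\]
Fix $\eta\in(0,1)$, and put $c_0=\eta/(16\alpha C_0)$ and $\kappa=c_0/(4d+2)$. Choose $\delta\in(0,\frac1{2e})$ with $4\sqrt\delta\le c_0$ and $c_0\log(1/\delta)\ge8$. Set
\[
 \varepsilon=\frac{\delta}{\log(1/\delta)},\qquad R^2=4+\frac{1+\log(1/\delta)}\kappa,\qquad \rho_k^2=(1+\eta)^{-k}\rho_0^2 .
\]
With $f(t)=-\log(t+\delta)$, define on $U_k=\BB_{R\rho_k}$
\[
 \uw^k(x)=P(x)+\varepsilon\rho_k^2f(t)-\varepsilon\kappa|x''|^2,\qquad t=|x'|^2/\rho_k^2 .
\]
The Hessians of $\uw^k$ are bounded uniformly in $\rho_k$, and $|\nabla\uw^k|\le C\rho_k$ on $U_k$. We can therefore choose $\rho_0$ so small that $\uw^0\le w^0$ on $U_0$ and, for all $k$,
\begin{equation}\label{eq:close}
 |w^*-P|\le\tfrac14\varepsilon\rho_k^2,\qquad L\uw^k+q\le-\Delta\uw^k+q(0)+\varepsilon\kappa\qquad\text{on }U_k .
\end{equation}
On $\partial U_k$, either $t\ge4$ or $|x''|^2\ge(R^2-4)\rho_k^2$. In both cases $\uw^k\le P-\varepsilon\rho_k^2<w^*\le w^k$.

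\medskip\noindent\textit{Step 2: The subsolution inequality.}
Consider a point of $U_k$ where $\uw^k>w^k$. Since $w^k\ge w^*$, \eqref{eq:close} gives $f=f(t)>-\frac14$, and so $t+\delta\le2$. Because $x'$ has at most two components,
\[
 -\Delta\big(\rho_k^2f(t)\big)\le\frac{4\delta}{(t+\delta)^2}.
\]
Also $4\delta/(t+\delta)\le c_0(1+f_+)$, as one sees by distinguishing $t+\delta\ge\sqrt\delta$ from $t+\delta<\sqrt\delta$. Thus
\begin{equation}\label{eq:resid}
 L\uw^k+q\le\varepsilon\Big(\frac{4\delta}{(t+\delta)^2}+(2d+1)\kappa\Big)\le\frac{2c_0\varepsilon(1+f_+)}{t+\delta}.
\end{equation}
On the other hand, convexity of $f$ gives
\[
 \uw^{k-1}-\uw^k\ge\varepsilon\eta\rho_k^2\Big(f+\frac t{t+\delta}\Big)\ge\tfrac14\varepsilon\eta\rho_k^2(1+f_+).
\]
For the last step, use $t/(t+\delta)\ge\frac12$ if $t\ge\delta$, and $f\ge1$ if $t<\delta$. Moreover, $0<\uw^k\le C_0\rho_k^2(t+\delta)$. By \eqref{eq:log},
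\[
 r'(\uw^{k-1})-r'(\uw^k)\ge\log(1+Z),\qquad Z=\frac{\varepsilon\eta(1+f_+)}{4C_0(t+\delta)}\le1 .
\]
Since $\log(1+Z)\ge Z/2$, comparison with \eqref{eq:resid} yields
\[
 r'(\uw^k)+\alpha(L\uw^k+q)\le r'(\uw^{k-1}).
\]

\medskip\noindent\textit{Step 3: Conclusion.}
As $U_k\subset U_{k-1}$, Lemma~\ref{lem:comp} and induction give $\uw^k\le w^k$ on $U_k$. Since $f(0)>1$, we have $e^k\ge\frac14\varepsilon\rho_k^2$ on a ball $\BB_{c\rho_k}$. Therefore
\[
 \|e^k\|_{L^1}\ge c(1+\eta)^{-k(d+2)/2}.
\]
Since $\eta$ is arbitrary and $\|e^k\|_{H^1}$ is bounded, (d) follows.
\end{proof}

\subsection{Auxiliary estimates for arbitrary initial guesses}
From now on, Assumption~\ref{ass} holds. Let
\[
 S_k=\{w^k<w^*/2\}\subset\Omega_+ .
\]
On $\Omega_+\setminus S_k$, \eqref{eq:log} gives $\zeta^k\le Cn^k/w^*\le C$. Since $n^k\to0$ in measure, bounded convergence yields
\begin{equation}\label{eq:offS}
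 \zeta^k\one_{\Omega\setminus S_k}\to0\qquad\text{in }L^P\text{ for every }P<\infty .
\end{equation}

\begin{lemma}[Persistence of the deficit]\label{lem:persist}
Let $\rk\ge1$, and let $U$ and $\delta$ be as in Lemma~\ref{lem:latent}. For all $k\ge1$,
\[
 G\zeta^k\ge-G(\psi^0-\one_{\Omega_0}\log\delta)-C_U\qquad\text{on }\Omega_0,
\]
with $C_U$ independent of $k$, $\delta$, and $u^0$.
\end{lemma}

\begin{proof}
By \eqref{eq:sum}, $G(\psi^0-\xi^k)\ge0$ on $\Omega_0$. On $\Omega_+$ we have $-\xi^k\le\zeta^k-\psi^*$. On $\Omega_0$, Lemma~\ref{lem:latent} gives $-\xi^k\le C_U-\log\delta$. Finally, $G(\psi^*\one_{\Omega_+})$ is bounded by Lemma~\ref{lem:measure}.
\end{proof}

Now let $\rk=\infty$. Every point of $\Gamma$ is then regular. By \cite[Theorems 1.1 and 4.12]{FGS}, which apply for Lipschitz $A$ and positive H\"older $q$, the set $\Gamma$ is a compact $C^{1,\beta}$ hypersurface for some $\beta>0$, with $\Omega_0$ locally on one side of it. Alternative (A) of Lemma~\ref{lem:alt}, with $\ell=\sqrt{w^*(y)}$, gives $w^*\ge c\dist(\cdot,\Gamma)^2$ in $\Omega_+$. Hence
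\begin{equation}\label{eq:layer}
 |\{\dist(\cdot,\Gamma)<s\}|\le Cs,\qquad |\{0<w^*<s^2\}|\le Cs .
\end{equation}
Let $G_+$ be the inverse of $L$ on $H_0^1(\Omega_+)$. The function $G_+1$ is bounded, and it is $C^1$ up to $\Gamma$ by \cite[Corollary 8.36]{GT}. Consequently,
\begin{equation}\label{eq:torsion}
 G_+1\le C\sqrt{w^*}.
\end{equation}
This also holds if $\Omega_0=\emptyset$, in which case $m_k=0$.

\begin{lemma}\label{lem:key}
If $\rk=\infty$, then every $u^0\in K^\circ$ satisfies
\[
 B_k\le C\big(\EE_k+m_k^{1/3}\EE_k^{2/3}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:log} and Proposition~\ref{prop:hardy}, $B_k^+\le C\HH(p^k)\le C\EE_k$. Since $n^k$ vanishes on $\Omega_0$, the same proposition gives
\begin{equation}\label{eq:Hn}
 \HH(n^k)\le C\|n^k\|_a^2 .
\end{equation}
Outside $S_k$, we have $\zeta^kn^k\le C(n^k)^2/(w^*+n^k)$. In view of \eqref{eq:sym}, it remains to bound $\int_{S_k}\zeta^kw^*$.

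Since $0\le n^k\le w^*$, we have $n^k\in H_0^1(\Omega_+)$. Restricting \eqref{eq:kato} to $\Omega_+$ and using \eqref{eq:torsion}, we obtain
\[
 0\le Y\coloneqq G_+\zeta^k\le G_+\zeta^0\le C\sqrt{w^*}.
\]
Test $LY=\zeta^k$ with $(n^k)^2/(Y+\varepsilon)$. Completing the square gives Picone's inequality
\[
 \int_{\Omega_+}\frac{\zeta^k(n^k)^2}{Y+\varepsilon}\le\|n^k\|_a^2 .
\]
On $S_k$ we have $n^k>w^*/2$. Letting $\varepsilon\to0$, we find
\begin{equation}\label{eq:picone}
 \int_{S_k}\zeta^k(w^*)^{3/2}\le C\EE_k .
\end{equation}
Choose $c_*>0$ so small that $F=\{w^*\le c_*\}$ is compact in $\Omega$, and empty if $\Omega_0=\emptyset$. Then $h\ge c$ on $F$. By \eqref{eq:picone}, the integral of $\zeta^kw^*$ over $S_k\setminus F$ is at most $C\EE_k$. By H\"older's inequality,
\[
 \int_{S_k\cap F}\zeta^kw^*\le\Big(\int_F\zeta^k\Big)^{1/3}\Big(\int_{S_k}\zeta^k(w^*)^{3/2}\Big)^{2/3}\le Cm_k^{1/3}\EE_k^{2/3}. \qedhere
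\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dich}}
\begin{proof}
The sequences $m_k$ and $\EE_k$ are bounded, so Lemma~\ref{lem:key} shows that the order $3/2$ is admissible. With \eqref{eq:mechanism}, this gives the upper bound in (b). Part (c) follows from \eqref{eq:contract} and $\tilde\zeta^k\le\zeta^k+(\psi^k-\tilde\psi^k)_+$. Part (d) follows by integrating Lemma~\ref{lem:persist} over $\Omega_0$.

\medskip\noindent\textit{Step 1: The lower bound in \textup{(b)}.}
Let $m_\infty>0$. As $h$ is bounded, \eqref{eq:offS} gives $\int_{S_k}\zeta^k\ge c$ for large $k$. Since $\zeta^k\le C(1+k)$, it follows that $|S_k|\ge c/k$. By \eqref{eq:layer}, $w^*\ge c|S_k|^2$ on at least half of $S_k$. Hence \eqref{eq:Hn} yields
\[
 \|e^k\|_a^2\ge c\HH(n^k)\ge c\int_{S_k}w^*\ge c|S_k|^3\ge ck^{-3}.
\]

\medskip\noindent\textit{Step 2: The positive part decays linearly.}
The iteration started from $\max\{u^0,u^*\}\in K^\circ$ lies above both $u^k$ and $u^*$, by Lemma~\ref{lem:kato}. It converges linearly by Theorem~\ref{thm:ordered}(a). Thus, for some $\omega\in(0,1)$,
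\begin{equation}\label{eq:plus}
 \|p^k\|_{L^1}\le C\omega^k .
\end{equation}

\medskip\noindent\textit{Step 3: The mass converges linearly.}
For $j>k$, put $T=\alpha\sum_{i=k+1}^je^i$. Then $LT=\xi^k-\xi^j$ by \eqref{eq:sum}. On $\Omega_0$ we have $T\ge0$, and $\int_{\Omega_0}T\le C\omega^k$ by \eqref{eq:plus}. On $\Omega_+$,
\[
 \xi^k-\xi^j\le(\psi^k-\psi^*)_+-\zeta^k+\zeta^j .
\]
Since $\int_\Omega hLT=\int_{\Omega_0}T\ge0$, we deduce that
\begin{equation}\label{eq:balance}
 m_k-m_j\le\int_{\Omega_+}h\,(\psi^k-\psi^*)_++\int_{\Omega_0}h\,(\xi^k-\xi^j).
\end{equation}
By \eqref{eq:log}, $(\psi^k-\psi^*)_+\le C(p^k/w^*)^{1/4}$. The function $(w^*)^{-1/3}$ is integrable on $\Omega_+$ by \eqref{eq:layer}. H\"older's inequality and \eqref{eq:plus} therefore bound the first integral in \eqref{eq:balance} by $C\omega^{k/4}$.

For the second integral, take $\tau=\omega^{k/3}$. Choose a smooth cutoff $0\le\eta\le1$ with compact support in the interior of $\Omega_0$, equal to $1$ on $\Omega_0\cap\{\dist(\cdot,\Gamma)\ge\tau\}$, and with $\|\eta\|_{C^2}\le C\tau^{-2}$. The function $h$ is $C^1$ near $\Omega_0$ and $Lh$ is bounded, so $|L(h\eta)|\le C\tau^{-2}$. Thus
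\[
 \int_{\Omega_0}h\eta\,(\xi^k-\xi^j)=\int_{\Omega_0}T\,L(h\eta)\le C\tau^{-2}\omega^k .
\]
On $\Omega_0$ we have $\xi^k\le C(1+k)$, while Lemma~\ref{lem:latent} gives $\xi^j\ge-C$ uniformly in $j$. By \eqref{eq:layer},
\[
 \int_{\Omega_0}h(1-\eta)(\xi^k-\xi^j)\le C\tau(1+k).
\]
Letting $j\to\infty$ in \eqref{eq:balance}, we conclude that $m_k-m_\infty\le C\omega^{k/4}$.

\medskip\noindent\textit{Step 4: Proof of \textup{(a)}.}
If $m_\infty=0$, then Lemma~\ref{lem:key}, Young's inequality, and \eqref{eq:descent} give
\[
 B_k\le C(\EE_k+m_k)\le C(B_{k-1}-B_k)+C\omega^{k/4}.
\]
Hence $B_k$ decays geometrically, and so does $\EE_k\le B_{k-1}/\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}
\begin{proof}
If $\Omega_0=\emptyset$, then $m_k=0$, and the order $1$ is admissible by Lemma~\ref{lem:key}. Let $\Omega_0\ne\emptyset$. If $\rk=0$, Theorem~\ref{thm:ordered}(d) applies to any ordered guess.

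Suppose that $\rk\ge1$. Fix $x_0\in\Omega_0$ and take $u^0$ as in \eqref{eq:slow}. Then
\[
 G(\psi^0-\one_{\Omega_0}\log\delta)(x_0)\le C+(\log\delta)\,G\one_{U\cap\Omega_+}(x_0),
\]
with $C$ independent of $\delta$, and $G\one_{U\cap\Omega_+}(x_0)>0$. For small $\delta$, Lemma~\ref{lem:persist} therefore gives $G\zeta^k(x_0)\ge1$ for all $k\ge1$. Hence $\|\zeta^k\|_{L^P}\ge c$ for each finite $P>\max\{1,d/2\}$. By \eqref{eq:offS} and $\zeta^k\le C(1+k)$,
\begin{equation}\label{eq:Sk}
 |S_k|\ge c_Pk^{-P}\qquad\text{for large }k .
\end{equation}
By Lemma~\ref{lem:measure}, $w^*\ge c|S_k|^{2/\nu}$ on at least half of $S_k$. So $\|n^k\|_{L^1}\ge c|S_k|^{1+2/\nu}$, and the error decays no faster than a power of $k$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The two hypotheses of \cite{KQR} play different roles. The ordering of the initial guess is superfluous for the sublinear rates, but linear convergence can fail without it as soon as the constraint is active. Regularity of the free boundary can be weakened exactly to $\rk\ge3$. The intermediate orders $4/3$ and $3/2$ arise from points of rank one and from unordered guesses, respectively, and neither can be improved.

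Several questions are not settled here.
\begin{itemize}
\item \emph{Singular points with unordered guesses.} Our only upper bound in this case is Theorem~\ref{thm:sub}. Its exponent is optimal for $\rk=0$ and $\rk=2$, but we have not found the worst-case rate for the other finite values of $\rk$.
\item \emph{The set of slow guesses.} Theorem~\ref{thm:dich} gives explicit sufficient conditions for each alternative. The exact criterion $m_\infty=0$ involves the whole iteration.
\item \emph{Discretization.} Our proofs use comparison principles, which a proximal Galerkin scheme need not inherit.
\end{itemize}

\appendix
\section{Sharpness}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In every example, $u^*=0$ and $\lambda^*=0$. We begin with a barrier for ordered guesses. Let $U\Subset\Omega$ be open, and let $\varphi\in H_0^1(U)$ satisfy $0<\varphi\le1$ and $\Delta\varphi\in L^\infty(U)$. Suppose that $u^0\ge\varepsilon\varphi$ on $U$ and that, a.e.\ in $U$,
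\[
 -\Delta\varphi\le\mu\,\varphi\,r''(s)\qquad\text{for all }0<s\le w^*+\varepsilon\varphi .
\]
With $c_j=\varepsilon(1+\alpha\mu)^{-j}$, we have $c_{j-1}-c_j=\alpha\mu c_j$. The mean value theorem gives
\[
 r'(w^*+c_{j-1}\varphi)-r'(w^*+c_j\varphi)\ge-\alpha c_j\Delta\varphi .
\]
By Lemma~\ref{lem:comp} and induction,
\begin{equation}\label{eq:barrier}
 e^k\ge\varepsilon(1+\alpha\mu)^{-k}\varphi\qquad\text{on }U .
\end{equation}
We choose $\varphi$, $\varepsilon$, and $\mu$ separately for each large $k$. Since $u^0\in K^\circ$, we have $u^0\ge c$ on $\BB_{1/2}$ in (a), and on some fixed ball $\BB_R\Subset\Omega$ in (b) and (c).

\medskip\noindent(a)
Take $U=\BB_{1/2}$ and $\varphi=1-4|x|^2$. Here $w^*=0$ on $U$. All four entropies satisfy $r''(s)\ge\frac12s^{\theta-2}$, so $\mu=16d\,\varepsilon^{2-\theta}$ is allowed. Use \eqref{eq:barrier} with $\varepsilon=k^{-1/(2-\theta)}$.

\medskip\noindent(b)
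Take $U=(-R,R)$, $\tau=1/k$, and $\varepsilon=\tau^2$. Let $-\varphi''$ be the multiple of $\one_{(-\tau,\tau)}$ for which $\varphi(0)=1$. Then $-\varphi''\le C/\tau$ and $\varphi\ge1-|x|/R$. On $(-\tau,\tau)$ we have $\varphi\ge\frac12$ and $w^*+\varepsilon\le2\tau^2$. Thus $\mu=C\tau$ is allowed, and \eqref{eq:barrier} gives $\|e^k\|_{L^1}\ge ck^{-2}$.

\medskip\noindent(c)
Take $\tau=R\exp(-k^{1/3})$, $\varepsilon=\tau^2$, $U=\{\tau<|x|<R\}$, and
\[
 \varphi=\sin\big(\pi k^{-1/3}\log(R/|x|)\big).
\]
Then $-\Delta\varphi=\pi^2k^{-2/3}\varphi/|x|^2$ and $w^*+\varepsilon\le2|x|^2$ on $U$. Thus $\mu=2\pi^2k^{-2/3}$ is allowed. Since $\|\varphi\|_{L^1}\ge c\tau^2$, the claim follows from \eqref{eq:barrier}.

\medskip\noindent(d)
Use the initial guess from the proof of Theorem~\ref{thm:global}. As $d=2$, \eqref{eq:Sk} holds for every $P>1$. Since $w^*=|x|^2/2$, we have $n^k\ge c|S_k|$ on at least half of $S_k$. For every finite $t\ge1$, the Sobolev embedding gives
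\[
 \|e^k\|_{H^1}\ge c\|n^k\|_{L^t}\ge c|S_k|^{1+1/t}\ge ck^{-P(1+1/t)} .
\]
Take $P$ close to $1$ and $t$ large.
\end{proof}

\end{document}
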